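\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}_{\geq 0}}
\newcommand{\CFVS}{\textsc{Connected Feedback Vertex Set}}
\newcommand{\CFD}{\textsc{Connected} $\F$-\textsc{Deletion}}

\title{A Constant-factor Approximation for\\ Connected Feedback Vertex Set and Connected Treewidth Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

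\begin{document}
\maketitle

\begin{abstract}
\noindent For a graph class $\F$, the \CFD\ problem asks for a smallest connected vertex set whose removal leaves a graph in $\F$. When $\F$ is the class of forests, this is \CFVS. Whether it admits a constant-factor approximation has been open since 2009, and the best known ratio is $\min\{\opt^{O(1)},n^{1-\Omega(1)}\}$. We give a deterministic $15$-approximation. More generally, we give a randomized constant-factor approximation for every minor-closed class $\F$ that excludes a planar graph. Both results hold when the edges have costs and one pays for a tree spanning the deleted vertices. With vertex costs the ratio becomes $O(\log n)$, which is best possible unless $\mathsf{P}=\mathsf{NP}$. We build on the thin layers of [\emph{Kim, Lee, and Thilikos, APPROX'21}], which are weight functions of which every solution takes a constant fraction. We show that a relaxed thin layer, in which a solution is also credited for its connected components, can be combined with a Steiner tree relaxation.
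\end{abstract}

\noindent{\bf Keywords}: Approximation algorithms, Connected feedback vertex set, Primal-dual method, Steiner trees, Graph minors.

\section{Introduction}

Let $\F$ be a class of graphs. In \CFD\ we are given a graph $G$, and we look for a smallest set $X\subseteq V(G)$ such that $G[X]$ is connected and $G-X\in\F$. The classes of edgeless graphs and of forests give \textsc{Connected Vertex Cover} and \CFVS. In the version with costs, we look for a cheapest tree $T$ in $G$ with $G-V(T)\in\F$.

Without the connectivity requirement, constant factors are known whenever $\F$ is minor-closed and has bounded treewidth. \textsc{Feedback Vertex Set} has a $2$-approximation~\cite{BBF,BG}, and Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS} obtained a constant factor for every such class. Vertex weights were handled by Kim, Lee, and Thilikos~\cite{KLT} for the classes that exclude a bond of given size, and by W\l odarczyk~\cite{Wlo} in general.

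These results do not transfer to the connected problem. The ratio between the connected and the unconstrained optimum is unbounded~\cite{BHKP}. Moreover, connecting an optimal feedback vertex set may cost $\Omega(n)$ times the connected optimum, as two long cycles joined by an edge show. The algorithm has to decide where to hit the cycles and how to reach these places at the same time.

\medskip
\noindent{\bf Known results on \CFD.}
\textsc{Connected Vertex Cover} is well understood. Savage~\cite{Sav} gave a $2$-approximation. The version with edge costs was introduced by Arkin, Halld\'orsson, and Hassin~\cite{AHH} and also admits the factor $2$~\cite{Fuj12}. With vertex costs the best possible ratio is logarithmic~\cite{Fuj01}.

For \CFVS, Grigoriev and Sitters~\cite{GS} obtained an approximation scheme on planar graphs. In 2009, Misra, Philip, Raman, Saurabh, and Sikdar~\cite{MPRSS} proved that the problem is fixed-parameter tractable and asked whether it has a constant-factor approximation on general graphs. The best ratio we know of is $\min\{\opt^{O(1)},n^{1-\Omega(1)}\}$, which Ramanujan~\cite{Ram19} derived from an approximate kernel. For minor-closed classes that exclude a planar graph, Ramanujan~\cite{Ram21} gave a $(2+\varepsilon)$-approximate polynomial compression, but no constant-factor approximation was known. See Table~\ref{tab}.

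\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
The class $\F$ & Previous ratio & This paper\\ \hline
Edgeless graphs & $2$~\cite{Sav,Fuj12} & --\\ \hline
Forests & $\min\{\opt^{O(1)},n^{1-\Omega(1)}\}$~\cite{Ram19} & $15$\\ \hline
Minor-closed, bounded treewidth & no constant known & $O_{\F}(1)$, randomized\\ \hline
\end{tabular}
\caption{Approximation ratios for \CFD. The new ratios also hold with edge costs.}
\label{tab}
\end{table}

\noindent{\bf Our results and the key ideas.}
We answer the question of~\cite{MPRSS} in the affirmative.

\begin{theorem}\label{thm:fvs}
\CFVS\ has a deterministic polynomial-time $15$-approximation algorithm, even with edge costs.
\end{theorem}

The method applies to a much larger family of classes. A class is \emph{hereditary} if it is closed under vertex deletion, and MSO stands for monadic second-order logic.

\begin{theorem}\label{thm:general}
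Let $\F$ be a hereditary MSO-definable class of bounded treewidth, for instance a minor-closed class that excludes a planar graph. There is a randomized polynomial-time algorithm for \CFD\ with edge costs that always returns a feasible solution, and whose expected cost is $O_{\F}(1)\cdot\opt$.
\end{theorem}

\begin{theorem}\label{thm:vertex}
When both vertices and edges have costs, the algorithms of Theorems~\ref{thm:fvs} and~\ref{thm:general} have ratios $O(\log n)$ and $O_{\F}(\log n)$ respectively.
\end{theorem}

The logarithm in Theorem~\ref{thm:vertex} cannot be avoided, already for forests (Appendix~\ref{app}).

Our starting point is the central notion of~\cite{KLT}. An \emph{$\alpha$-thin layer} is, in essence, a weighting of the vertices such that every feasible solution takes at least a $1/\alpha$ fraction of the total weight. Kim, Lee, and Thilikos find such a weighting, either on a small obstruction or proportional to the degrees of small clusters, after shrinking all long two-terminal pieces of the graph. They then subtract it from the vertex weights and recurse.

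We use a thin layer as a linear inequality. No fractional solution whose coordinates are all below $1/\alpha$ can satisfy it. This fits well with Steiner trees, because the set $Z$ of vertices that a fractional tree reaches to an extent of at least $\delta$ can be connected at $2/\delta$ times the fractional cost. If every graph with a cycle had an $\alpha$-thin layer and $\delta<1/\alpha$, then either $G-Z$ would be a forest or we would have found a violated inequality.

A long cycle has no thin layer, however, and we cannot simply shrink long paths, since the cost of reaching their vertices depends on the rest of the solution. Here connectivity helps. A solution that hits a long path without taking one of its ends has a whole component that is confined between these ends. This gives the following relaxed layer, where $\cc(H)$ is the number of components of $H$ and $\mu(H)=|E(H)|-|V(H)|+\cc(H)$.

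\begin{lemma}\label{lem:layer}
Given a graph $H$, one can compute in polynomial time a function $p:V(H)\to\mathbb{N}$ with $p(V(H))\leq 4\mu(H)$ such that every feedback vertex set $X$ of $H$ satisfies
\[
p(X)+\cc(H[X])\geq\mu(H).
\]
\end{lemma}

In Section~\ref{sec:cycles} we apply this lemma, for every $\rho\geq 0$, to the graph induced by the vertices at distance more than $\rho$ from $Z$. A tree has to cross distance $\rho$ once for each of its components in that graph, so the component terms add up to at most the cost of the tree. The right-hand sides add up to enough to complete $Z$ to a solution. Thus, for every $Z$, we obtain a completion of $Z$ and a valid inequality that accounts for its cost. We call a procedure with this output a \emph{completer}.

In Section~\ref{sec:protrusions} we build a completer for any treewidth bound. There we use W\l odarczyk's families of protrusions and his rule of sampling a partial solution with probability inversely proportional to its cost~\cite{Wlo}. His exchange argument fails for a connected solution that passes through the boundary of a protrusion, and we charge exactly these failures to the layer.

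In Section~\ref{sec:pd} we turn any completer into an approximation algorithm. The ingredients of this last step are known. Threshold rounding of a fractional tree is from Bienstock, Goemans, Simchi-Levi, and Williamson~\cite{BGSW}. Generating inequalities from the thresholded set follows Carr, Fleischer, Leung, and Phillips~\cite{CFLP}. Since our inequalities may be valid only in expectation, we replace the ellipsoid method by a standard regret bound~\cite{Sha}.

\section{Definitions and preliminary results}\label{sec:prelim}

Graphs are finite, simple, and undirected. The input graph is $G=(V,E)$ and $n=|V|$. For a real function $f$ and a finite set $A$ we write $f(A)=\sum_{a\in A}f(a)$. The set of vertices outside $A$ that have a neighbor in $A$ is $N_G(A)$. The number $\mu(H)$ is the dimension of the cycle space of $H$. It is zero exactly for forests, and deleting a vertex of degree $d\geq1$ lowers it by at most $d-1$.

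We write $\tw$ for treewidth. A set $X\subseteq V(H)$ is an \emph{$\eta$-modulator} of $H$ if $\tw(H-X)\leq\eta$. The $1$-modulators are the feedback vertex sets. Throughout, $\eta\geq 1$ and $\F$ are fixed, and the degree of a polynomial may depend on them. Randomized algorithms may sample from explicitly given rational distributions.

\paragraph{The problem.}
We allow costs $c:V\cup E\to\Q$. The cost of a tree $T$ is $c(T)=c(V(T))+c(E(T))$.

\begin{center}
\fbox{\begin{minipage}{10.8cm}
\CFD\\
\textsl{Input:} a graph $G=(V,E)$ and costs $c:V\cup E\to\Q$.\\
\textsl{Solution:} a tree $T$ in $G$ of minimum cost such that $G-V(T)\in\F$.
\end{minipage}}
\end{center}

We speak of \emph{edge costs} when $c$ vanishes on $V$. Since $|V(T)|=|E(T)|+1$, any ratio for unit edge costs is also a ratio for the number of vertices. We assume that $G\notin\F$, as otherwise nothing has to be deleted, and that a feasible tree exists. The optimal cost is $\opt$.

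\paragraph{Attaching vertices.}
Let $Z$ and $X$ be disjoint subsets of $V$. A set $F$ of edges of $G[Z\cup X]$ \emph{attaches} $X$ to $Z$ if every vertex of $X$ is joined to a vertex of $Z$ by a path with edges in $F$. We define
\[
\ell_Z(X)=c(X)+\min\{c(F)\mid F\text{ attaches $X$ to $Z$}\},
\]
which is $\infty$ if there is no such $F$. This is a minimum spanning tree computation after identifying the vertices of $Z$.

\begin{observation}\label{obs}
Let $Z$ and $X$ be disjoint subsets of $V$.
\begin{enumerate}
\item[(a)] If $Z\subseteq Z'$, then $\ell_{Z'}(X\setminus Z')\leq\ell_Z(X)$.
\item[(b)] If $X'$ is disjoint from $Z\cup X$, then $\ell_Z(X\cup X')\leq\ell_Z(X)+\ell_{Z\cup X}(X')$.
\item[(c)] If $X$ is partitioned into $X_0$ and $X_1$ with no edge between them, then $\ell_Z(X)=\ell_Z(X_0)+\ell_Z(X_1)$.
\item[(d)] If a tree $T$ contains $Z$ and $\ell_Z(X)<\infty$, then there is a tree on $V(T)\cup X$ of cost at most $c(T)+\ell_Z(X)$.
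\item[(e)] If a tree $T$ meets $Z$, then $\ell_Z(V(T)\setminus Z)\leq c(T)$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a) keep the same edge set, and for (b) take the union of the two edge sets. For (c), a path in $G[Z\cup X]$ that starts in $X_i$ stays in $X_i$ until it first reaches $Z$, and no edge is incident with both $X_0$ and $X_1$. For (d), add the attaching edges to $T$ and take a spanning tree. For (e), use $E(T)$.
\end{proof}

\paragraph{Fractional trees.}
Let $r\in V$ and $y:V\cup E\to\mathbb{R}_{\geq0}$. Let $\mathsf{flow}_y(v)$ be the maximum value of a flow on $r$--$v$ paths that uses each vertex and each edge $a$, including $r$ and $v$, to an extent of at most $y_a$. We write $c\cdot y=\sum_a c(a)y_a$. By the max-flow min-cut theorem, the following are the usual bounds for the cut relaxations of \textsc{Steiner Tree}.

\begin{proposition}\label{prop:steiner}
Given $Z\subseteq V$ with $r\in Z$, and $y$ with $\mathsf{flow}_y(v)\geq1$ for all $v\in Z$, one can find in polynomial time a tree that contains $Z$ and costs at most $\kappa\,(c\cdot y)$. Here $\kappa=2$ for edge costs~\cite{AKR,GW}, and $\kappa=O(\log n)$ in general~\cite{KR,GMNS}.
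\end{proposition}

\paragraph{Protrusions.}
For $A\subseteq V(H)$, let $\partial A$ be the set of vertices of $A$ that have a neighbor in $V(H)\setminus A$. The set $A$ is a \emph{$b$-protrusion} of $H$ if $|\partial A|\leq b$ and $\tw(H[A])\leq b$. The next two propositions are not needed for Theorem~\ref{thm:fvs}.

\begin{proposition}[{\cite[Theorem 1.1]{Wlo}}]\label{prop:family}
For every $\eta\geq1$ there are integers $b=O(\eta)$ and $\gamma=2^{O(\eta)}$ with the following property. Given a graph $H$ with $\tw(H)>\eta$, one can construct in time $|V(H)|^{O(\eta)}$ a non-empty family $\mathcal P$ of $b$-protrusions of $H$ such that every $\eta$-modulator of $H$ meets at least $|\mathcal P|/\gamma$ members of $\mathcal P$.
\end{proposition}

A \emph{$b$-boundaried graph} is a graph in which some vertices carry distinct labels from $\{1,\dots,b\}$. Two such graphs are \emph{glued} by taking their disjoint union, identifying equally labeled vertices, and merging parallel edges. MSO formulas may quantify over sets of vertices and sets of edges.

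\begin{proposition}[\cite{Cou,ALS,Bod}]\label{prop:mso}
\leavevmode
\begin{enumerate}
\item[(i)] For every MSO sentence $\varphi$ and every $b$, the $b$-boundaried graphs can be partitioned into finitely many MSO-definable \emph{types} so that, whenever two graphs of the same type are glued to the same third graph, the results agree on $\varphi$.
\item[(ii)] Fix an MSO formula $\psi(X,F)$ with a free vertex set $X$ and a free edge set $F$. On labeled graphs of bounded treewidth with rational costs $c$, one can find in polynomial time a pair that satisfies $\psi$ and minimizes $c(X)+c(F)$, or decide that there is none.
\end{enumerate}
\end{proposition}

Every minor-closed class, and in particular the class of graphs of treewidth at most $\eta$, has finitely many excluded minors~\cite{RS20} and is therefore MSO-definable. If it excludes a planar graph, then it has bounded treewidth~\cite{RS5}.

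\paragraph{Completers.}
Let $\ball(r,L)$ be the set of vertices joined to $r$ by a path of cost at most $L$, both ends included in the cost. The pair $(r,L)$ is \emph{admissible} if $L>0$, $c(r)\leq L$, and $\ball(r,L)$ is an $\eta$-modulator of $G$. This can be tested in polynomial time~\cite{Bod}.

Let $\alpha,\beta\geq 1$. An \emph{$(\alpha,\beta)$-completer} for $\eta$ is a polynomial-time algorithm, possibly randomized. It receives $G$, $c$, an admissible pair $(r,L)$, and a set $Z\subseteq V$ with $r\in Z$. It returns a set $Y\subseteq V\setminus Z$, a number $W\in\Q$, and a function $\pi:V\to\Q$ such that:
\begin{itemize}
\item[(C1)] $Z\cup Y$ is an $\eta$-modulator of $G$, and $\Ex[\ell_Z(Y)]\leq\beta\,\Ex[W]$;
\item[(C2)] $\pi$ vanishes on $Z$, $\pi(V)\leq\alpha W$, and $W\leq M(n)L$ for a fixed polynomial $M$;
\item[(C3)] $\Ex[W]\leq\ell_Z(X)+\Ex[\pi(X)]$ for every $X\subseteq V\setminus Z$ such that $Z\cup X$ is an $\eta$-modulator of $G$.
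\end{itemize}
Without the term $\ell_Z(X)$, the last two conditions would say that $\Ex[\pi]$ is an $\alpha$-thin layer of $G-Z$.

\section{A weighting scheme for cycles}\label{sec:cycles}

We first construct the relaxed layer. It is based on the classical inequality $\sum_{v\in X}(\deg(v)-1)\geq\mu(H)$ for feedback vertex sets of graphs without isolated vertices; see~\cite{BBF,CGHW}.

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
Let $H'$ be obtained from $H$ by repeatedly deleting vertices of degree at most one. It contains every cycle of $H$, so $\mu(H')=\mu(H)$. Every component of $H-V(H')$ is a tree joined to $H'$ by at most one edge. Let $B$ be the set of vertices of degree at least three in $H'$, and define
\[
p(v)=\begin{cases}\deg_{H'}(v)-1&\text{if }v\in B,\\ 0&\text{otherwise.}\end{cases}
\]
As $d-1\leq2(d-2)$ for $d\geq3$, we have
\[
p(V(H))\leq2\sum_{v\in V(H')}(\deg_{H'}(v)-2)=4\,(|E(H')|-|V(H')|)\leq4\mu(H).
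\]

Let $C$ be the vertex set of a component of $H-B$ that meets $V(H')$. It consists of one component $P_C$ of $H'-B$, together with the trees that hang from $P_C$. Hence $N_H(C)=N_{H'}(V(P_C))\subseteq B$. All vertices of $P_C$ have degree two in $H'$. Therefore
\begin{equation}\label{eq:through}
\text{every cycle of $H$ that meets $C$ contains $V(P_C)\cup N_H(C)$.}
\end{equation}

Now let $X$ be a feedback vertex set of $H$. Let $\mathcal C$ be the collection of the sets $C$ as above for which $X\cap C\neq\emptyset$ and $X\cap N_H(C)=\emptyset$. These sets are pairwise disjoint and each contains a component of $H[X]$. Thus $|\mathcal C|\leq\cc(H[X])$. Let $X'$ consist of $X\cap B$ and of one vertex of $P_C$ for each $C\in\mathcal C$.

The set $X'$ is again a feedback vertex set. Indeed, a cycle that avoids $X\cap B$ meets $X$ in some component $C$ of $H-B$. By~\eqref{eq:through} it contains $N_H(C)$, so $X\cap N_H(C)=\emptyset$ and $C\in\mathcal C$. Again by~\eqref{eq:through}, it contains the vertex chosen from $P_C$. Deleting the vertices of $X'$ from $H'$ one at a time, we get
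\[
\mu(H)\leq\sum_{v\in X'}(\deg_{H'}(v)-1)=p(X)+|\mathcal C|\leq p(X)+\cc(H[X]).\qedhere
\]
\end{proof}

Next we add up these layers over all distances from $Z$.

\begin{lemma}\label{lem:cyclecompleter}
There is a deterministic $(4,1)$-completer for $\eta=1$.
\end{lemma}

\begin{proof}
Let $d(v)\in[0,\infty]$ be the minimum cost of a path from $Z$ to $v$, where the vertices of $Z$ are not paid for. For $\rho\geq0$, let $H_\rho=G[\{v\mid d(v)>\rho\}]$. This is an induced subgraph of $G-Z$. Let $p_\rho$ be the function of Lemma~\ref{lem:layer} for $H_\rho$, extended by zero to $V$. We set
\[
W=\int_0^\infty\mu(H_\rho)\,\mathrm d\rho
\qquad\text{and}\qquad
\pi(v)=\int_0^\infty p_\rho(v)\,\mathrm d\rho .
\]
Since $r\in Z$, every $v\in\ball(r,L)$ has $d(v)\leq L$. Hence $H_\rho$ is a forest for $\rho\geq L$, and both integrands vanish there. They are step functions with at most $n$ breakpoints, so $W$ and $\pi$ can be computed in polynomial time. We have $W\leq n^2L$, $\pi(V)\leq4W$, and $\pi(Z)=0$. This is (C2).

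To define $Y$, scan $V\setminus Z$ in non-increasing order of $d$. \emph{Reject} a vertex if it forms a cycle with vertices kept so far, and keep it otherwise. Let $R$ be the set of rejected vertices. Then $G-Z-R$ is a forest. The value of $\mu$ on the graph induced by all scanned vertices never decreases. It increases at each rejection, because a cycle through the new vertex appears. As $V(H_\rho)$ is an initial segment of the order, we obtain $|R\cap V(H_\rho)|\leq\mu(H_\rho)$. Consequently
\[
\sum_{v\in R}d(v)=\int_0^\infty|R\cap V(H_\rho)|\,\mathrm d\rho\leq W.
\]
Choose a cheapest path from $Z$ to each vertex of $R$, and let $Y$ consist of the vertices of these paths outside $Z$. Then $R\subseteq Y$ and $\ell_Z(Y)\leq W$, which is (C1).

For (C3), let $X$ be a feedback vertex set of $G-Z$. We may assume that $\ell_Z(X)<\infty$. Write $X_\rho=X\cap V(H_\rho)$.

\begin{claim}\label{cl:components}
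$\int_0^\infty\cc(G[X_\rho])\,\mathrm d\rho\leq\ell_Z(X)$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $F$ be inclusion-minimal among the cheapest edge sets that attach $X$ to $Z$. It forms a forest with exactly one vertex of $Z$ in each component, and we root each component at that vertex. Each $v\in X$ has a parent $u_v\in Z\cup X$, and the edges $e_v=u_vv$ are distinct. Moreover, $d(v)\leq d(u_v)+c(e_v)+c(v)$.

Take a component of $G[X_\rho]$, and let $v$ be a vertex of minimum depth in it. Then $u_v\notin X_\rho$, and so $d(u_v)\leq\rho<d(v)$. It follows that
\[
\cc(G[X_\rho])\leq|\{v\in X\mid d(u_v)\leq\rho<d(v)\}|.
\]
A vertex $v$ is counted on the right for an interval of values $\rho$ of length at most $c(e_v)+c(v)$. Integration gives the claim.
\end{proof}

The set $X_\rho$ is a feedback vertex set of $H_\rho$, so $\mu(H_\rho)\leq p_\rho(X)+\cc(G[X_\rho])$ by Lemma~\ref{lem:layer}. Integrating and applying Claim~\ref{cl:components}, we conclude that $W\leq\pi(X)+\ell_Z(X)$.
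\end{proof}

\section{Handling protrusions}\label{sec:protrusions}

For larger $\eta$, a solution may need many vertices from one protrusion and reach all of them with a single cheap subtree. We therefore buy whole subtrees instead of individual paths. Let $b$ and $\gamma$ be the constants of Proposition~\ref{prop:family}. The first lemma shows that boundedly many subtrees per protrusion suffice, as long as the boundary is avoided.

\begin{lemma}\label{lem:reps}
There is a constant $q=q(\eta)$ with the following property. Given a non-empty set $Z\subseteq V$ and a $b$-protrusion $A$ of $H=G-Z$, one can compute in polynomial time a family $\mathcal R(A)$ of at most $q$ non-empty subsets of $A\setminus\partial A$, each with finite $\ell_Z$, such that the following holds. For every non-empty $X_0\subseteq A\setminus\partial A$ with $\ell_Z(X_0)<\infty$ there is $R\in\mathcal R(A)$ for which
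\begin{enumerate}
\item $\ell_Z(R)\leq\ell_Z(X_0)$, and
\item for every $X_1\subseteq V(H)\setminus A$, if $X_0\cup X_1$ is an $\eta$-modulator of $H$, then so is $R\cup X_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=A\setminus\partial A$, and label the vertices of $\partial A$. Apply Proposition~\ref{prop:mso}(i) to a sentence that defines treewidth at most $\eta$, and let $q$ be the number of types. For each type $\tau$, consider the non-empty sets $R\subseteq C$ with $\ell_Z(R)<\infty$ such that $H[A]-R$ has type $\tau$. If there are any, put one that minimizes $\ell_Z(R)$ into $\mathcal R(A)$.

To compute it, add to $H[A]$ a vertex $z$ adjacent to every vertex of $C$ that has a neighbor in $Z$. The edge $zv$ costs as much as a cheapest edge between $v$ and $Z$. The new graph has treewidth at most $b+1$. One can express in MSO that $R$ is a non-empty subset of $C$, that $H[A]-R$ has type $\tau$, and that $F$ attaches $R$ to $\{z\}$. Hence Proposition~\ref{prop:mso}(ii) applies.

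Given $X_0$, let $R$ be the set chosen for the type of $H[A]-X_0$. The first property holds by the choice of $R$. For the second, the graphs $H-(X_0\cup X_1)$ and $H-(R\cup X_1)$ arise by gluing the same graph $H-(C\cup X_1)$ along $\partial A$ to $H[A]-X_0$ and to $H[A]-R$ respectively. These two graphs have the same type.
\end{proof}

\begin{lemma}\label{lem:twcompleter}
For every $\eta\geq1$ there is a randomized $(b\gamma,(q+1)\gamma)$-completer.
\end{lemma}

\begin{proof}
Start with $U=Z$, $W=0$, and $\pi=0$. While $H=G-U$ has treewidth more than $\eta$, perform the following round.
\begin{enumerate}
\item Compute the family $\mathcal P$ of Proposition~\ref{prop:family} for $H$, and let $m=|\mathcal P|$. For $v\in V$, let $p(v)$ be the number of sets $A\in\mathcal P$ with $v\in\partial A$.
\item Apply Lemma~\ref{lem:reps} with $U$ in the role of $Z$. Every pair $(A,R)$ with $A\in\mathcal P$ and $R\in\mathcal R(A)$ is an \emph{option}, with set $R$ and price $\ell_U(R)$. There is one further option, with set $\ball(r,L)\setminus U$ and price $nL$.
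\item If some option has price zero, select it and let $\Delta=0$. Otherwise let $\Delta=\big(\sum_o1/\mathrm{price}(o)\big)^{-1}$, and select each option $o$ with probability $\Delta/\mathrm{price}(o)$.
\item Add the set of the selected option to $U$. Add $\Delta m/\gamma$ to $W$, and add $\Delta p$ to $\pi$.
\end{enumerate}
At the end, return $Y=U\setminus Z$, $W$, and $\pi$.

The set of the further option is non-empty, because $\ball(r,L)$ is an $\eta$-modulator and $U$ is not. Its value under $\ell_U$ is at most its price, since $\ball(r,L)$ is the vertex set of a union of at most $n$ paths from $r$, each of cost at most $L$. Every round enlarges $U$. So there are at most $n$ rounds, and the running time is polynomial.

In every round, $p$ vanishes on $Z$, $p(V)\leq bm$, $\Delta\leq nL$, and $m=n^{O(\eta)}$. This gives (C2) with $\alpha=b\gamma$.

Condition on the state at the start of a round. The expected price of the selected option is $\Delta$ times the number of options. This is at most $\Delta(qm+1)\leq(q+1)\gamma\cdot\Delta m/\gamma$. By Observation~\ref{obs}(b), $\ell_Z(Y)$ is at most the sum of the selected prices. Summing over the rounds gives (C1) with $\beta=(q+1)\gamma$.

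For (C3), fix an $\eta$-modulator $X$ of $G-Z$ with $\ell_Z(X)<\infty$. For $U\supseteq Z$ define
\[
\Phi(U)=\min\{\ell_U(X')\mid X'\subseteq X\setminus U\text{ and $X'$ is an $\eta$-modulator of }G-U\}.
\]
We have $0\leq\Phi(U)\leq\ell_Z(X)$. By Observation~\ref{obs}(a), $\Phi$ does not increase when $U$ grows.

\begin{claim}\label{cl:drop}
Conditioned on the state at the start of a round, the expected decrease of $\Phi$ in that round is at least $\Delta\,(m/\gamma-p(X))$.
\end{claim}

\begin{proof}[Proof of the claim]
We may assume that $\Delta>0$. Let $X'$ attain $\Phi(U)$. Call $A\in\mathcal P$ \emph{good} if $X'$ meets $A$ but not $\partial A$. The set $X'$ meets at least $m/\gamma$ members of $\mathcal P$, and it meets the boundary of at most $p(X')\leq p(X)$ of them. So there are at least $m/\gamma-p(X)$ good sets.

Let $A$ be good, and put $X_0=X'\cap A$ and $X_1=X'\setminus A$. As $X_0$ avoids $\partial A$, no edge joins $X_0$ to $X_1$. By Observation~\ref{obs}(c), $\Phi(U)=\ell_U(X_0)+\ell_U(X_1)$. Let $R\in\mathcal R(A)$ be the set that Lemma~\ref{lem:reps} provides for $X_0$. Then $X_1\subseteq X\setminus(U\cup R)$ is an $\eta$-modulator of $G-(U\cup R)$. Hence
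\[
\Phi(U\cup R)\leq\ell_{U\cup R}(X_1)\leq\ell_U(X_1)=\Phi(U)-\ell_U(X_0)\leq\Phi(U)-\ell_U(R).
\]
The option $(A,R)$ is selected with probability $\Delta/\ell_U(R)$, so it contributes at least $\Delta$ to the expected decrease. Distinct good sets give distinct options, and no option increases $\Phi$.
\end{proof}

The total decrease of $\Phi$ is at most $\ell_Z(X)$. Summing Claim~\ref{cl:drop} over the at most $n$ rounds yields $\Ex[W]-\Ex[\pi(X)]\leq\ell_Z(X)$.
\end{proof}

\section{The primal-dual algorithm}\label{sec:pd}

It remains to find a set $Z$ that is cheap to connect and on which the completer returns a small value $W$. We alternate between two steps. The primal step computes a fractional tree that collects much of the layers found so far. The dual step calls the completer on the vertices that this tree reaches well, and obtains a new layer supported on the other vertices.

\begin{lemma}\label{lem:pd}
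Suppose that there is an $(\alpha,\beta)$-completer for $\eta$, and fix rationals $\varepsilon>0$ and $0<\delta<1/\alpha$. There is a polynomial-time algorithm that, given an admissible pair $(r,L)$, returns a tree $T$ containing $r$ whose vertex set is an $\eta$-modulator. If some such tree $T^*$ has cost at most $L$, then
\[
\Ex[c(T)]\leq\left(\frac{\kappa}{\delta}+\frac{\beta(1+\varepsilon)}{1-\alpha\delta}\right)L,
\]
where $\kappa$ is as in Proposition~\ref{prop:steiner}. The algorithm is deterministic if the completer is.
\end{lemma}

\begin{proof}
Consider the polytope
\[
K=\{x\in[0,1]^V\mid x_r=1,\text{ and some $y\geq0$ has $c\cdot y\leq L$ and }\mathsf{flow}_y(v)\geq x_v\text{ for all }v\in V\}.
\]
It is non-empty because $c(r)\leq L$. With one flow for each vertex, it is the projection of a system of polynomially many linear inequalities. Let $M=M(n)\geq 1$ be as in (C2), and put
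\[
\lambda=\alpha^2M^2L/\varepsilon\qquad\text{and}\qquad N=\lceil n\alpha^2M^2/\varepsilon^2\rceil .
\]
Once the functions $\pi^1,\dots,\pi^s$ are known, define
\[
f_s(x)=\sum_{i=1}^s\pi^i\cdot x-\frac\lambda2\|x\|_2^2 .
\]
For $s=1,\dots,N$ the algorithm does the following.
\begin{enumerate}
\item Compute the maximizer $x^s$ of $f_{s-1}$ over $K$, and a vector $y^s$ that witnesses $x^s\in K$.
\item Let $Z^s=\{v\mid x^s_v\geq\delta\}$. Apply Proposition~\ref{prop:steiner} to $y^s/\delta$, to obtain a tree that contains $Z^s$ and costs at most $\kappa L/\delta$.
\item Call the completer on $Z^s$ with fresh randomness, and let $(Y^s,W^s,\pi^s)$ be its output. By Observation~\ref{obs}(d), build a tree $T^s$ that contains $Z^s\cup Y^s$ and costs at most $\kappa L/\delta+\ell_{Z^s}(Y^s)$.
\end{enumerate}
It returns the cheapest of the trees $T^s$. Each of them contains $r$, and its vertex set is an $\eta$-modulator by (C1).

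The first step is a convex quadratic program, which can be solved exactly in polynomial time~\cite{KTK}. The completer sees only the set $Z^s$ and not the vector $x^s$, so the encoding length of $\pi^s$ is bounded by a polynomial that does not depend on $s$. Hence the running time is polynomial.

The following is the usual regret bound for following the regularized leader~\cite{Sha}. It holds for every outcome of the random choices.

\begin{claim}\label{cl:regret}
Every $x\in K$ satisfies $\sum_{s=1}^N\pi^s\cdot x\leq\sum_{s=1}^N\pi^s\cdot x^s+\varepsilon NL$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $u\in K$. The optimality of $x^s$ gives $\nabla f_{s-1}(x^s)\cdot(u-x^s)\leq0$, and therefore $f_{s-1}(u)\leq f_{s-1}(x^s)-\frac\lambda2\|u-x^s\|_2^2$. It follows that
\begin{align*}
f_s(u)&\leq f_{s-1}(x^s)+\pi^s\cdot x^s+\pi^s\cdot(u-x^s)-\tfrac\lambda2\|u-x^s\|_2^2\\
&\leq f_{s-1}(x^s)+\pi^s\cdot x^s+\|\pi^s\|_2^2/(2\lambda).
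\end{align*}
By (C2), $\|\pi^s\|_2\leq\pi^s(V)\leq\alpha ML$, so the last term is at most $\varepsilon L/2$. Thus
\[
\max_Kf_s\leq\max_Kf_{s-1}+\pi^s\cdot x^s+\varepsilon L/2.
\]
As $f_0\leq0$, summation gives $f_N(x)\leq\sum_s\pi^s\cdot x^s+\varepsilon NL/2$. Finally, $\frac\lambda2\|x\|_2^2\leq\lambda n/2\leq\varepsilon NL/2$.
\end{proof}

Suppose now that $T^*$ exists, and let $x^*$ be the indicator vector of $V(T^*)$. The indicator vector of $V(T^*)\cup E(T^*)$ witnesses $x^*\in K$. Condition on the first $s-1$ iterations, which determine $Z^s$, and apply (C3) to $X=V(T^*)\setminus Z^s$. Both $T^*$ and $Z^s$ contain $r$, so $\ell_{Z^s}(X)\leq L$ by Observation~\ref{obs}(e). Taking expectations, we get
\begin{equation}\label{eq:lower}
\Ex[W^s]\leq L+\Ex[\pi^s\cdot x^*].
\end{equation}
On the other hand, $\pi^s$ vanishes on $Z^s$, and $x^s_v<\delta$ outside $Z^s$. Hence, by (C2),
\begin{equation}\label{eq:upper}
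\pi^s\cdot x^s\leq\delta\,\pi^s(V)\leq\alpha\delta\,W^s.
\end{equation}
Let $\overline W=\frac1N\sum_s\Ex[W^s]$. Combining \eqref{eq:lower}, Claim~\ref{cl:regret} for $x=x^*$, and \eqref{eq:upper}, we obtain
\[
\overline W\leq L+\alpha\delta\,\overline W+\varepsilon L,
\qquad\text{that is,}\qquad
\overline W\leq\frac{(1+\varepsilon)L}{1-\alpha\delta}.
\]
The cheapest tree costs no more than the average one. By (C1), its expected cost is at most $\kappa L/\delta+\beta\overline W$, as required.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:fvs}, \ref{thm:general}, and~\ref{thm:vertex}]
Let $\eta\geq1$ bound the treewidth of the graphs in $\F$, with $\eta=1$ for forests. Membership in $\F$ can be tested in polynomial time. Let $T^*$ be an optimal tree. Its vertex set is an $\eta$-modulator.

First consider the graph formed by the vertices of cost zero and the edges of cost zero between them. Since $\F$ is hereditary, $\opt=0$ holds exactly when a spanning tree of one of its components is feasible. We test this, and assume from now on that $\opt>0$.

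Put $\varepsilon=1/100$. We try every $r\in V$ and every value $L=(1+\varepsilon)^ic(a)$, where $a\in V\cup E$, $c(a)>0$, and $0\leq i\leq\lceil\log_{1+\varepsilon}(2n)\rceil$. We run the algorithm of Lemma~\ref{lem:pd} on each admissible pair. If $a$ is a most expensive vertex or edge of $T^*$, then $c(a)\leq\opt\leq2n\,c(a)$. So some pair satisfies $r\in V(T^*)$ and $\opt\leq L\leq(1+\varepsilon)\opt$. We call such a pair \emph{correct}. It is admissible, because $V(T^*)\subseteq\ball(r,L)$.

\smallskip
\emph{Forests.} Use the completer of Lemma~\ref{lem:cyclecompleter} and $\delta=3/16$. Every tree produced is feasible, and we return the cheapest. For edge costs we have $\kappa=2$, and a correct pair gives a tree of cost at most
\[
\left(\frac{32}{3}+4(1+\varepsilon)\right)(1+\varepsilon)\,\opt<15\,\opt .
\]
This proves Theorem~\ref{thm:fvs}.

\smallskip
\emph{General classes.} Use the completer of Lemma~\ref{lem:twcompleter} and $\delta=1/(2\alpha)$, where $\alpha=b\gamma$ and $\beta=(q+1)\gamma$. Let $T$ be a tree returned by Lemma~\ref{lem:pd}, and let $Z=V(T)$. Identifying $Z$ to one vertex, and keeping the cheapest of any parallel edges, leaves a graph of treewidth at most $\eta+1$. By Proposition~\ref{prop:mso}(ii), we can find a set $X\subseteq V\setminus Z$ that minimizes $\ell_Z(X)$ subject to $G-Z-X\in\F$. If no such set has finite $\ell_Z$, we discard $T$. Otherwise we extend $T$ to a feasible tree by Observation~\ref{obs}(d). We return the cheapest tree obtained.

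For a correct pair, the set $V(T^*)\setminus Z$ is a candidate for $X$, since $\F$ is hereditary. By Observation~\ref{obs}(e), the extension then exists and adds at most $\opt$ to the cost. The expected cost of the output is therefore at most
\[
\Big(\big(2\alpha\kappa+2\beta(1+\varepsilon)\big)(1+\varepsilon)+1\Big)\,\opt .
\]
With $\kappa=2$ this proves Theorem~\ref{thm:general}.

\smallskip
\emph{Vertex costs.} The absence of vertex costs was used only for the value of $\kappa$. Taking $\kappa=O(\log n)$ in the two arguments above proves Theorem~\ref{thm:vertex}.
\end{proof}

\section{Discussion}

We have shown that, for minor-closed classes of bounded treewidth, vertex deletion remains approximable within a constant factor when the solution must be connected. The same holds if one asks for a cheapest closed walk instead of a tree, with edge costs. A closed walk contains a tree on the same vertices, and doubling a tree gives a closed walk. In particular, a shortest closed walk that meets every cycle can be approximated within a factor of $30$.

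We do not determine the best constant for \CFVS. The known lower bound is $2$, through the Unique Games hardness of \textsc{Vertex Cover} (see~\cite{Ram19}). Most of our factor $15$ comes from the term $\kappa/\delta$, so the threshold rounding is the natural place to look for an improvement.

The ratio in Theorem~\ref{thm:general} depends on the number of MSO types and is very large. The exponent of the running time grows with $\eta$, and we made no attempt to optimize the running time even for forests. It would be interesting to obtain a ratio polynomial in $\eta$, and to remove the randomness. By Lemma~\ref{lem:pd}, both questions reduce to the design of a better completer.

\appendix
\section{Hardness with vertex costs}\label{app}

For completeness we adapt the standard reduction from \textsc{Set Cover}, which is also used for node-weighted Steiner trees and weighted connected vertex covers~\cite{KR,Fuj01}.

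\begin{lemma}
Unless $\mathsf P=\mathsf{NP}$, \CFVS\ with vertex costs has no polynomial-time $o(\log n)$-approximation.
\end{lemma}

\begin{proof}
Take the incidence graph of a \textsc{Set Cover} instance with a non-empty universe, and add a vertex $r$ adjacent to all set vertices. To $r$ and to each element vertex, attach a triangle by means of two new vertices. The set vertices cost one, and everything else costs zero.

A set cover, together with $r$ and all element vertices, is a connected feedback vertex set. Conversely, a connected feedback vertex set meets each of the at least two triangles. By connectivity it contains every element vertex, and for each of them an adjacent set vertex. So its set vertices form a cover. Both transformations preserve the cost, and the claim follows from the logarithmic hardness of \textsc{Set Cover}~\cite{DS}.
\end{proof}

\end{document}
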